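\documentclass[10pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}[Theorem]{Lemma}
\DeclareMathOperator{\sn}{sn}
\DeclareMathOperator{\cn}{cn}
\DeclareMathOperator{\dn}{dn}
\DeclareMathOperator{\scj}{sc}
\DeclareMathOperator{\cs}{cs}
\DeclareMathOperator{\nc}{nc}
\DeclareMathOperator{\ds}{ds}
\DeclareMathOperator{\dc}{dc}
\DeclareMathOperator{\cd}{cd}
\DeclareMathOperator{\re}{Re}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\odd}{\sum_{n\ \mathrm{odd}}}

\begin{document}

\title{The Ising magnetization at the apex of a wedge}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the ferromagnetic Ising model, below its critical temperature
$T_c$, in a planar wedge with free sides. Numerical work of Barber, Peschel and
Pearce and a conformal invariance argument of Cardy predicted in 1984 that the
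magnetization at the apex vanishes like $(T_c-T)^{\pi/(2\Theta)}$, where
$\Theta$ is the effective opening angle. We compute this magnetization exactly,
at all temperatures below $T_c$, for the $60^\circ$ corner of the triangular
lattice with three arbitrary couplings, and more generally for isoradial wedges
of any angle $\Theta\in(0,\pi)$ whose apex has degree two. This proves the
predicted exponent for these wedges and gives the amplitude. The proof applies
the obstinate kernel method to an equation that relates the generating
functions of the magnetizations along the two sides.
\end{abstract}

\section{\bf Ising spins in a wedge}

The way in which the spontaneous magnetization of the planar Ising model
vanishes at $T_c$ depends on where it is measured. The exponent is $1/8$ in the
bulk~\cite{yang}, and $1/2$ on the free boundary of a
half-plane~\cite{mccoy-wu}. Both values come from exact formulas, obtained with
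the help of translation invariance. What happens at a corner, where no
translation is left?

Barber, Peschel and Pearce~\cite{bpp} studied wedges of the square and
triangular lattices, largely by numerical means. They arrived at the law
\begin{equation}\label{law}
m\sim \mathrm{const}\cdot(T_c-T)^{\pi/(2\Theta)}
\end{equation}
for the magnetization $m$ at the apex. Here $\Theta$ is the opening angle,
measured after the linear change of coordinates that makes the critical model
isotropic. On a fixed lattice, the exponent should therefore vary continuously
with the ratios of the couplings. Cardy~\cite{cardy} obtained~\eqref{law} from
the hypothesis of conformal invariance.

One case is well understood. For a quadrant of the square lattice, with
couplings $J_1$ and $J_2$ along the axes, Kaiser and Peschel~\cite{kaiser}
conjectured that
\begin{equation}\label{kp}
m=1-\tfrac12(\coth J_1-1)(\coth J_2-1).
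\end{equation}
This was derived by Abraham and Latr\'emoli\`ere~\cite{abraham}; see
also~\cite{davies97}. In this case $\Theta=\pi/2$ for all couplings. Other
special geometries and limits have been studied with transfer matrices
(see~\cite{davies91} and the survey~\cite{ipt}), and the near-critical scaling
limit on isoradial graphs is now under rigorous control~\cite{cim,park}. To our
knowledge, however, the general triangular lattice has remained open: we know
neither an exact expression for $m$ nor a proof of~\eqref{law} for it.

We obtain both, by importing an idea from the enumeration of lattice walks. Let
$M_1(x)$ and $M_2(y)$ be the generating functions of the magnetizations along
the two sides of the wedge. We show that they satisfy a linear relation
whenever $(x,y)$ lies on a certain curve. For the triangular lattice this curve
is the zero set of a kernel of the kind met for walks with small steps in a
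quadrant:
\begin{equation}\label{kernel}
2C_1C_2C_3+2S_1S_2S_3-S_1\Big(x+\frac1x\Big)-S_2\Big(y+\frac1y\Big)
-S_3\Big(\frac xy+\frac yx\Big),
\end{equation}
where $C_j=\cosh 2J_j$ and $S_j=\sinh 2J_j$. The \emph{obstinate kernel method}
of Bousquet-M\'elou~\cite{mbm}, inspired by~\cite{fim}, uses the two
involutions of such a curve to produce further equations, and then separates
the unknown series by extracting coefficients. In~\cite{mbm} the involutions
have finite orbits. Here the orbits are usually infinite, but the extraction
still succeeds once we take logarithms.

The other ingredients are also borrowed. Disorder variables are due to Kadanoff
and Ceva~\cite{kc}; see~\cite{cck} for a modern account. The closed form of
Lemma~\ref{closed} is the polarized version of the one used by Smirnov and
Chelkak--Smirnov~\cite{smirnov,cs}. The elliptic couplings are
Baxter's~\cite{baxter86}, and our test functions are built from the massive
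exponentials of Boutillier, de Tili\`ere and Raschel~\cite{bdtr}. Equations
with two reflection symmetries were solved by Fourier analysis long ago in the
theory of diffraction by a wedge~\cite{mal}.

The exact formula is proved in Section~2 and the law~\eqref{law} in Section~3.
Section~4 lists what we have not done. In particular, the $120^\circ$ corner of
the triangular lattice is not covered.

\bigskip
We now fix our definitions. Let $\theta_1,\theta_2\in(0,\pi/2)$ and
$\Theta=\theta_1+\theta_2$. An \emph{isoradial wedge} is a planar graph whose
faces tile the sector $-\theta_2\le\arg z\le\theta_1$ and which has the
following properties.
\begin{itemize}
\item Each face is inscribed in a circle of radius $1$ and contains its centre
in its interior. We write the length of an edge $e$ as $2\cos\theta_e$.
\item There is $\eta>0$ such that $\eta\le\theta_e\le\pi/2-\eta$ for all $e$.
\item The edges of the upper side (side~1) have $\theta_e=\theta_1$, and those
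of the lower side (side~2) have $\theta_e=\theta_2$.
\end{itemize}
Each edge $e$ is a diagonal of a rhombus with unit sides and with angle
$2\theta_e$ at the ends of $e$. The other two corners of the rhombus are called
\emph{centres}. For an edge on a side of the wedge, one of them lies outside
the sector and is called \emph{outer}. The apex $0$ has degree two, and the
face containing it has centre $1$.

Fix a modulus $k\in(0,1)$, and let $k'=\sqrt{1-k^2}$. We use the complete
elliptic integrals $K,K'$ and the Jacobi functions of modulus $k$, with the
usual notation $\scj=\sn/\cn$, $\nc=1/\cn$, and so on~\cite[Ch.~22]{dlmf}. The
coupling $J_e>0$ of the edge $e$ is defined by
\begin{equation}\label{couplings}
\sinh 2J_e=\scj t_e,\qquad \cosh 2J_e=\nc t_e,\qquad t_e=2K\theta_e/\pi .
\end{equation}
Spin configurations have weight $\exp\sum_{e=vv'}J_e\sigma_v\sigma_{v'}$. We
denote by $\la\cdot\ra$ the plus state, that is, the limit of the measures in
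which all spins outside a large finite set equal $+1$. This state is extremal,
hence tail trivial~\cite{georgii}. Thus, for each fixed $v$,
\begin{equation}\label{cluster}
\la\sigma_v\sigma_w\ra-\la\sigma_v\ra\la\sigma_w\ra\to0
\qquad\text{as } w\to\infty .
\end{equation}
Let $m_{j,n}$ be the mean of the $n$th spin of side $j$, so that
$m=m_{1,0}=m_{2,0}$, and let
$$M_j(x)=\sum_{n\ge0}m_{j,n}x^n .$$

Two families of examples should be kept in mind. Both have vertex set
$\mathbb N^2$.

\smallskip\noindent\emph{The triangular wedge.} Give the horizontal edges the
coupling $J_1$, the vertical edges $J_2$, and the edges from $(i+1,j)$ to
$(i,j+1)$ the coupling $J_3$. Let $\varphi_j=\arctan\sinh 2J_j$. The model is
below its critical temperature exactly when $\varphi_1+\varphi_2+\varphi_3>\pi/2$
\cite{houtappel}. Let $F(\varphi,k)$ be the incomplete elliptic integral of the
first kind. As $k$ goes from $0$ to $1$, the ratio $F(\varphi,k)/K$ decreases
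from $2\varphi/\pi$ to $0$. Hence there is a unique $k$ such that
\begin{equation}\label{modulus}
F(\varphi_1,k)+F(\varphi_2,k)+F(\varphi_3,k)=K .
\end{equation}
Put $\theta_j=\pi F(\varphi_j,k)/(2K)$, and place the vertex $(i,j)$ at
$i(1+e^{2\mathrm i\theta_1})+j(1+e^{-2\mathrm i\theta_2})$. This gives an
isoradial wedge satisfying~\eqref{couplings}, with $\Theta=\pi/2-\theta_3$. So
\emph{all} positive couplings in the ordered phase are covered. For $J_3=0$ we
delete the third family of edges and obtain the square lattice quadrant.

\smallskip\noindent\emph{The mitred quadrant.} Take the square lattice
quadrant. Below the diagonal, give the horizontal edges the angle $\theta_1$
and the vertical ones $\pi/2-\theta_1$. Above it, give the vertical edges the
angle $\theta_2$ and the horizontal ones $\pi/2-\theta_2$. This is an isoradial
wedge for all $\theta_1,\theta_2$, so every $\Theta\in(0,\pi)$ occurs.

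\section{\bf An exact formula}

Throughout the paper, sums over odd $n$ run over $n=1,3,5,\dots$, and we write
$$t_j=\frac{2K\theta_j}\pi,\qquad \omega_j=\frac{K+t_j}2,\qquad
\delta_j=\frac{K-t_j}2,\qquad \delta=\frac{t_1+t_2}2,\qquad h=\frac\pi{2K'} .$$
Note that $\delta_1+\delta_2+\delta=K$. We also set
$$\tau(u)=\mathrm i\sqrt{k'}\,\scj u,\qquad x(u)=\tau(u)\tau(u-t_1),\qquad
y(u)=\tau(u)\tau(u+t_2),$$
and
\begin{equation}\label{defL}
L(v)=-2\odd\frac{\sinh(nh(K-\delta))\,\cosh(2nhv)}
{n\,\sinh(2nhK)\,\sinh(nh\delta)} .
\end{equation}
This series converges for $|\re v|<K/2+\delta$. It is even, and satisfies
$L(v+\mathrm iK')=-L(v)$.

\begin{Theorem}\label{exact}
Let $\varepsilon=K/(2K')$. In any isoradial wedge, the magnetization at the
apex is given by
\begin{equation}\label{main}
\log m=-2\odd
\frac{\cosh\big(n\varepsilon(\frac\pi2-\theta_1)\big)\,
\cosh\big(n\varepsilon(\frac\pi2-\theta_2)\big)}
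{n\,\cosh(n\varepsilon\pi)\,\sinh(n\varepsilon\Theta)} .
\end{equation}
Along side $j$, the magnetization $m_{j,n}$ tends to $s_j=k\sn\omega_j$.
Moreover, for $|\re u-t_1/2|<K/2$,
\begin{equation}\label{profile}
M_1(x(u))=\frac{s_1}{1-x(u)}\,\exp\big(L(u-t_1/2)+L(K/2)\big).
\end{equation}
\end{Theorem}

\noindent{\bf Note.} The value $s_j$ is the boundary magnetization of a
half-plane. On the square lattice it is the one found by McCoy and
Wu~\cite{mccoy-wu}. We derive it along the way, so that no exact result on the
Ising model is needed in the proof. For the triangular wedge, the pairs
$(x(u),y(u))$ cancel the kernel~\eqref{kernel}, but we shall not use this.

\subsection{A functional equation}

The function $\tau$ is odd and has period $2K$. It satisfies
\begin{equation}\label{tau}
\tau(u)\tau(u+K)=1,\qquad \tau(u+\mathrm iK')=-\frac{\sqrt{k'}}{\dn u},\qquad
\tau(u+2\mathrm iK')=-\tau(u).
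\end{equation}
Modulo $2K$ and $2\mathrm iK'$, it has one simple zero, at $0$, and one simple
pole, at $K$. We also recall that $\nc$ changes sign under the translations by
$2K$ and $2\mathrm iK'$, and that
\begin{equation}\label{nc}
\nc(u-K)=\frac{\ds u}{k'},\qquad
\nc(u-K+\mathrm iK')=-\frac{\mathrm ik}{k'}\cn u .
\end{equation}

Fix a small $u\ne0$. Define a function $E$ on vertices and centres as follows:
$E(0)=1$, and $E$ is multiplied by $\tau(u-\alpha)$ along each side of a
rhombus traversed in the direction $e^{\mathrm i\pi\alpha/K}$. This is
consistent by the first identity in~\eqref{tau}. At the $n$th vertex of sides~1
and~2, $E$ takes the values $x^n$ and $y^n$ respectively.

For a finite set $\gamma$ of edges, let
$\mu_\gamma=\prod_{e=vv'\in\gamma}e^{-2J_e\sigma_v\sigma_{v'}}$. Inserting
$\mu_\gamma$ in an expectation reverses the couplings in $\gamma$. Let $\Pi$ be
a product of spins, and let $\partial w$ be the set of edges at the vertex $w$.
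Then
\begin{equation}\label{gauge}
|\la \Pi\mu_\gamma\ra|\le1,\qquad
\la \Pi\mu_{\gamma\triangle\partial w}\ra=\pm\la \Pi\mu_\gamma\ra ,
\end{equation}
with a minus sign exactly when $\Pi$ is odd in $\sigma_w$. The inequality holds
because reversing couplings cannot increase the partition function, as the
high-temperature expansion shows. The identity follows by flipping $\sigma_w$.

A \emph{state} consists of a side $vf$ of a rhombus (with $v$ a vertex and $f$
a centre), a real $\alpha$ such that $f-v=e^{\mathrm i\pi\alpha/K}$, a finite
edge set $\gamma$, and a sign $\epsilon$. Inside the rhombus of an edge $e$, we
may \emph{turn} about $v$ or about $f$ to the adjacent side, letting $\alpha$
vary continuously. In addition:
\begin{itemize}
\item a turn about $v$ replaces $\gamma$ by $\gamma\triangle\{e\}$;
\item a turn about $f$ changes $\epsilon$ if and only if $e\in\gamma$.
\end{itemize}
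In the initial state, $v$ is the apex, $f$ is the outer centre of the first
edge of side~1, $\alpha=t_1$, $\gamma=\emptyset$ and $\epsilon=1$. Let $B$ be
either $1$ or a fixed spin of side~1 other than the apex. To each state
reachable by turns we attach two numbers,
$$X=\epsilon\,\la B\sigma_v\mu_\gamma\ra,\qquad Y=E(v)\nc(u-\alpha).$$

\begin{Lemma}\label{closed}
The product $XY$ depends only on the side $vf$. Denote it by $\phi(vf)$, and
count it positively from $v$ to $f$ and negatively from $f$ to $v$. Then the
sum of $\phi$ around each rhombus is zero.
\end{Lemma}

\begin{proof}
The union of the rhombi is simply connected. So closed sequences of turns are
generated by three kinds of loops: around an inner vertex $w$, around an inner
centre, and inside a rhombus. Each of them changes $\alpha$ by $\pm2K$, and
thus changes the sign of $Y$. We check that each also changes the sign of $X$,
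in the current state and in all later ones.

The first loop replaces $\gamma$ by $\gamma\triangle\partial w$. If we later
stand at a vertex $v\neq w$, we have moved along an odd number of edges of
$\partial w$, so that $\epsilon$ has been reversed. If $v=w$, the sign comes
from~\eqref{gauge}. The second loop changes $\epsilon$, because $\gamma$
contains an odd number of edges of the current face. Indeed, $\gamma$ is the
set of edges crossed an odd number of times by a path from the outside to that
face. The third loop changes $\epsilon$ too, because $e\in\gamma$ during
exactly one of its two turns about a centre. This proves the first assertion.

Now consider a state in the rhombus of $e=vv'$. Use a prime for the turn about
$v$ and a double prime for the turn about $f$. Let $C=\cosh2J_e$ and
$S=\sinh 2J_e$. We claim that
\begin{equation}\label{three}
Z'=CZ-SZ''\qquad\text{for } Z=X \text{ and for } Z=Y .
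\end{equation}
For $X$, this is the identity
$e^{\mp2J_e\sigma_v\sigma_{v'}}=C\mp S\sigma_v\sigma_{v'}$, with the lower sign
when $e\in\gamma$. For $Y$, write $\alpha'=\alpha+t$ with $t=\pm t_e$. Then
$\alpha''=\alpha+t\mp K$. With $w=u-\alpha$, we have
$E(v')=E(v)\tau(w)\tau(w-t)$, so that
$$Y=E(v)\nc w,\qquad Y'=E(v)\nc(w-t),\qquad
SY''=E(v)\scj t\,\scj w\,\dc(w-t).$$
Thus~\eqref{three} reduces to the classical identity
$\cn(w-t)=\cn w\cn t+\sn w\sn t\dn(w-t)$.

Let $f'$ be the other centre of the rhombus. Applying~\eqref{three} at the
double-primed state gives the value $CZ''-SZ$ on the side $v'f'$. Since
$C^2-S^2=1$, we obtain $\phi(vf')-\phi(v'f')=\phi(vf)-\phi(v'f)$.
\end{proof}

We shall sum $\phi$ along the border of a large piece of the wedge. The next
lemma provides a suitable cut.

\begin{Lemma}\label{cut}
The $n$th vertices of the two sides are joined by a path of $O(n)$ sides of
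rhombi, each making an angle at least $2\eta$ with the horizontal.
\end{Lemma}

\begin{proof}
The rhombus of each boundary edge has two horizontal sides. Start from the
$n$th rhombus of side~1, and go down from rhombus to rhombus through horizontal
sides. The height drops by at least $\sin2\eta$ each time, and the chain can
only stop at a rhombus of side~2.

Suppose that it never stops. The chains going up from side~2 are disjoint from
it and start on its left. Hence each of them stops at one of the first $n-1$
rhombi of side~1. This is impossible, as there are infinitely many of them.

By symmetry, the chains define a bijection between the rhombi of the two sides.
It is increasing, by planarity. So our chain ends at the $n$th rhombus of
side~2 and has length $O(n)$. Its right border is the required path.
\end{proof}

For $j=1,2$, define
$$A_j(u)=\nc(u-t_j)-\nc(u-K).$$
Consider the strips $\Sigma_1=\{-\delta_1<\re u<\omega_1\}$ and
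$\Sigma_2=\{-\omega_2<\re u<\delta_2\}$. On the two lines bounding $\Sigma_1$
we have $\bar u=t_1\pm K-u$. Hence
$\overline{\tau(u)}=\tau(-\bar u)=1/\tau(u-t_1)$ there, that is, $|x|=1$. The
function $x$ has period $2\mathrm iK'$ and no pole in the closure of
$\Sigma_1$. By the maximum principle, $|x|<1$ on $\Sigma_1$. Similarly,
$|y|<1$ on $\Sigma_2$.

\begin{Lemma}\label{equation}
On $\Sigma_1\cap\Sigma_2$, with $x=x(u)$ and $y=y(u)$,
\begin{equation}\label{fe}
A_1(u)M_1(x)+A_2(-u)M_2(y)=0 .
\end{equation}
Moreover, fix $\ell\ge1$. Let $g_{j,n}$ be the mean of the product of the
$\ell$th spin of side~$1$ and the $n$th spin of side~$j$. Then
\begin{multline}\label{fe2}
A_1(u)\Big(\sum_{n<\ell}g_{1,n}x^n-\sum_{n>\ell}g_{1,n}x^n\Big)
+A_2(-u)\sum_{n\ge0}g_{2,n}y^n\\
=x^\ell\big(\nc(u-t_1)+\nc(u-K)\big).
\end{multline}
\end{Lemma}

\begin{proof}
By analytic continuation, we may assume that $u$ is small. Along the path of
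Lemma~\ref{cut}, the factors $\tau(u-\alpha)$ and $\nc(u-\alpha)$ are bounded
independently of $u$ and $n$. Also $|X|\le1$. Hence $|\phi|\le|x|^nc^n$ on this
path, for some constant $c$. Since $x(0)=0$, the sum of $\phi$ along the path
tends to $0$ when $u$ is small enough. By Lemma~\ref{closed}, the sums of
$\phi$ along the outer borders of the two sides, from the apex to infinity, are
therefore equal.

Take $B=1$. Let $v_n$ be the $n$th vertex of side~1, and $f_n$ the outer centre
of the edge $v_nv_{n+1}$. We claim that
$$\phi(v_nf_n)=m_{1,n}x^n\nc(u-t_1),\qquad
\phi(v_{n+1}f_n)=m_{1,n+1}x^{n+1}\nc(u-K).$$
For $n=0$, this is the initial state followed by a turn about $f_0$. To pass
from $v_nf_{n-1}$ to $v_nf_n$, we turn about $v_n$ through the inside of the
wedge. This replaces $\gamma$ by $\gamma\triangle\partial v_n$, which changes
the sign of all later values of $X$. It also moves $\alpha$ from $K$ to
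$t_1+2K$ rather than $t_1$, which changes the sign of $Y$. The two signs
cancel, and the claim follows. The sum along side~1 is thus
$$A_1(u)M_1(x)+m\nc(u-K).$$

To reach side~2, we turn about the apex. This gives $\gamma=\partial 0$ and
$\alpha=-t_2$, so that only $X$ changes sign. From there, the mirror image of
the above computation gives the sum
$$-A_2(-u)M_2(y)-m\nc(u+K).$$
As $\nc(u+K)=-\nc(u-K)$, the terms in $m$ cancel, and~\eqref{fe} follows.

Now take $B=\sigma_{v_\ell}$. The means $m_{j,n}$ become $g_{j,n}$, and
$g_{1,\ell}=1$. There is one other change. By~\eqref{gauge}, passing $v_\ell$
no longer changes the sign of $X$. So all terms of side~1 from
$\phi(v_\ell f_\ell)$ on are reversed. This gives~\eqref{fe2}.
\end{proof}

\subsection{The obstinate kernel method}

We first simplify the coefficients of~\eqref{fe}. We have
\begin{equation}\label{factor}
k'A_1(u)=-(1-x(u))\,\cs u\;\frac{\sn(\omega_1-u)}{\sn\omega_1}.
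\end{equation}
Indeed, both sides change sign under the translations by $2K$ and
$2\mathrm iK'$. Modulo these translations, the left-hand side has simple poles
at $0$ and $t_1+K$. By~\eqref{nc} and the evenness of $\cn$, its two zeros are
$\omega_1$ and
$$u_0:=-\delta_1+\mathrm iK' .$$
By~\eqref{tau} and the identity $\dn\omega_1\dn\delta_1=k'$, the two zeros of
$1-x$ are $u_0$ and $\omega_1+\mathrm iK'$. Its poles are $K$ and $t_1+K$.
Hence both sides of~\eqref{factor} have the same zeros and poles. Finally, both
have residue $-1$ at $0$.

A similar formula holds for $A_2$. Let us set
$$F_1(u)=\frac{(1-x(u))M_1(x(u))}{\sn\omega_1},\qquad
F_2(u)=\frac{(1-y(u))M_2(y(u))}{\sn\omega_2}.$$
Then $F_j$ is holomorphic on $\Sigma_j$, with period $2\mathrm iK'$, and
Equation~\eqref{fe} becomes
\begin{equation}\label{fe3}
F_1(u)\sn(\omega_1-u)=F_2(u)\sn(\omega_2+u).
\end{equation}

This is a single equation for two unknown functions. The missing information
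comes from the involutions
$$\Psi:u\mapsto t_1-u,\qquad \Phi:u\mapsto-t_2-u .$$
The first one preserves $\Sigma_1$ and $x$, hence $F_1$. The second one
preserves $\Sigma_2$ and $y$, hence $F_2$. Suppose that we expand $\log F_1$
and $\log F_2$ as Laurent series in $z=e^{2hu}$. Each involution ties the
coefficient of $z^{-n}$ to that of $z^n$. Extracting these two coefficients
from the logarithm of~\eqref{fe3} then gives two equations in two unknowns.
Their solution is the series~\eqref{defL}, as we now verify.

\begin{Lemma}\label{solution}
There is a constant $\kappa$ such that
$$F_1(u)=\kappa\, e^{L(u-t_1/2)},\qquad F_2(u)=\kappa\, e^{L(u+t_2/2)}.$$
\end{Lemma}

\begin{proof}
We start from the product expansion
$$\sqrt k\,\sn v=\prod_{r\ge0}\tanh\big(h(v+2rK)\big)
\tanh\big(h(2K-v+2rK)\big).$$
For $0<\re v<2K$, it gives
\begin{equation}\label{logsn}
\log\big(\sqrt k\,\sn v\big)=-2\odd\frac{\cosh(2nh(K-v))}{n\sinh(2nhK)} .
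\end{equation}
Since $\delta_1+\delta_2=K-\delta$, it follows that on $\Sigma_1\cap\Sigma_2$,
$$\log\frac{\sn(\omega_2+u)}{\sn(\omega_1-u)}
=4\odd\frac{\sinh(nh(K-\delta))\,\sinh(nh(2u+\delta_1-\delta_2))}
{n\sinh(2nhK)} .$$
On the other hand,
$$\cosh(nh(2u-t_1))-\cosh(nh(2u+t_2))
=-2\sinh(nh\delta)\sinh(nh(2u+\delta_1-\delta_2)).$$
So the above logarithm equals $L(u-t_1/2)-L(u+t_2/2)$.

By~\eqref{fe3}, the functions $F_1(u)e^{-L(u-t_1/2)}$ and
$F_2(u)e^{-L(u+t_2/2)}$ agree on $\Sigma_1\cap\Sigma_2$. Together they define a
holomorphic function $W$ on $\Sigma_1\cup\Sigma_2$, with period
$2\mathrm iK'$. It is invariant under $\Psi$ on $\Sigma_1$ and under $\Phi$ on
$\Sigma_2$. By periodicity, $|W|$ attains a maximum on the closed strip
$-t_2/2\le\re u\le t_1/2$. The involutions exchange the two sides of the lines
bounding this strip. So the maximum is a local maximum in
$\Sigma_1\cup\Sigma_2$, and $W$ is constant.
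\end{proof}

The function $L(u-t_1/2)$ is holomorphic in a strip wider than $\Sigma_1$. The
elliptic function $x$ has degree $2$, and its critical points are the fixed
points of $\Psi$, which do not lie on the boundary of $\Sigma_1$. Hence
$(1-x)M_1(x)$ continues analytically across every point of the unit circle. Its
radius of convergence thus exceeds $1$, and $m_{1,n}$ has a limit $s\ge0$,
equal to its value at $x=1$. Now $x(u_0)=1$ and $L(u_0-t_1/2)=-L(K/2)$. This
proves~\eqref{profile}, with $s$ in place of $s_1$.

\subsection{The remaining constant}

Equation~\eqref{fe} is homogeneous and cannot determine $s$. This is the
purpose of~\eqref{fe2}. Let $u$ tend to $u_0$ from the right, along the line
$\operatorname{Im}u=K'$. By~\eqref{tau}, $x$ is real and tends to $1$ from
below. Meanwhile $y$ tends to $y_0=y(u_0)$, and $|y_0|<1$ because
$u_0\in\Sigma_2$. We have $\cs u_0=-\mathrm i\dn\delta_1$ and
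$\sn(\omega_1-u_0)=\sn(K-\mathrm iK')=1/k$. So~\eqref{factor} gives
$$\frac{A_1(u)}{1-x}\ \longrightarrow\
\lambda:=\frac{\mathrm i\dn\delta_1}{kk'\sn\omega_1}.$$

By~\eqref{cluster}, $g_{1,n}$ tends to $m_{1,\ell}\,s$ as $n\to\infty$. By
Abel's theorem and~\eqref{nc}, the limits of~\eqref{fe} and~\eqref{fe2} are
\begin{align*}
\lambda s+A_2(-u_0)M_2(y_0)&=0,\\
-\lambda m_{1,\ell}\,s+A_2(-u_0)\sum_{n\ge0}g_{2,n}y_0^n
&=-\frac{2\mathrm ik}{k'}\cn\delta_1 .
\end{align*}
Now let $\ell\to\infty$. Then $m_{1,\ell}\to s$ and, by~\eqref{cluster} again,
$g_{2,n}\to s\,m_{2,n}$. By dominated convergence and the first equation, the
left-hand side of the second equation tends to $-2\lambda s^2$. Therefore
$$s^2=k^2\cd\delta_1\,\sn\omega_1=k^2\sn^2\omega_1,$$
that is, $s=s_1$. The limit along side~2 follows by symmetry.

It remains to set $u=0$ in~\eqref{profile}. This gives
\begin{equation}\label{mL}
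\log m=\log s_1+L(t_1/2)+L(K/2).
\end{equation}
Taking $v=K$ and $v=\omega_1$ in~\eqref{logsn}, we find
$$\log s_1=-4\odd\frac{\cosh^2(nh\delta_1)}{n\sinh(2nhK)} .$$
Fix $n$, and write $(a,b,c)=nh(\delta_1,\delta_2,\delta)$, so that
$a+b+c=nhK$. Then $\cosh(nht_1)+\cosh(nhK)=2\cosh a\cosh(b+c)$. The term of
index $n$ in~\eqref{mL} is thus
$$-\frac{4\cosh a\,\big(\cosh a\sinh c+\sinh(a+b)\cosh(b+c)\big)}
{n\sinh(2nhK)\sinh c}.$$
The bracket equals $\sinh(a+b+c)\cosh b$, so this term is
$$-\frac{2\cosh a\cosh b}{n\cosh(nhK)\sinh c}.$$
Finally, $h\delta_j=\varepsilon(\pi/2-\theta_j)$, $h\delta=\varepsilon\Theta$
and $hK=\varepsilon\pi$. This gives~\eqref{main} and completes the proof of
Theorem~\ref{exact}.\qed

\section{\bf The corner exponent}

The critical point corresponds to $k=0$, and $k^2$ measures the distance to it.

\begin{Theorem}\label{exponent}
As $k\to0$, locally uniformly in $(\theta_1,\theta_2)\in(0,\pi/2)^2$,
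$$m\sim\mathcal A\,(k/4)^{\pi/\Theta},$$
where
$$\log\mathcal A=-\int_0^\infty\left(
\frac{\cosh\big((\frac\pi2-\theta_1)z\big)\cosh\big((\frac\pi2-\theta_2)z\big)}
{z\cosh(\pi z)\sinh(\Theta z)}-\frac1{\Theta z^2}\right)dz .$$
In particular, consider the triangular wedge with couplings $J_j=I_j/T$, where
$I_1,I_2,I_3>0$ are fixed. Then, as $T$ increases to $T_c$,
$$m\sim c\,(T_c-T)^{\pi/(2\Theta_c)},\qquad\text{where}\quad
\cos\Theta_c=\tanh(2I_3/T_c),$$
for some constant $c>0$.
\end{Theorem}

\subsection{Example}

When $\Theta=\pi/N$ for an integer $N\ge2$, the exponent is already visible on
a finite product. In this case $\delta=K/N$, and $\Phi$ and $\Psi$ generate a
finite group modulo $2K$. We have
$$\frac{\sinh((N-1)c)}{\sinh c}\,\cosh w
=\sum_{j=1}^{N-1}\cosh\big(w+(2j-N)c\big).$$
Since $\sn(K+v)=\cd v$, comparing~\eqref{defL} with~\eqref{logsn} gives
$$e^{L(v)}=\prod_{j=1}^{N-1}\sqrt k\,\cd\Big(v+\frac{jK}N-\frac K2\Big).$$
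By~\eqref{mL},
$$m=k^N\sn\omega_1\prod_{j=1}^{N-1}
\cd\Big(\frac{jK}N-\delta_1\Big)\cd\Big(\frac{jK}N\Big).$$

For $N=2$, this reads $m=s_1s_2/\sqrt{1+k'}$. On the square lattice, put
$p_j=\coth J_j-1$. The half-argument formulas give
$$s_j^2=\frac{(2-p_1p_2)(2+p_1p_2+2p_j)}{4(1+p_j)},\qquad
1+k'=\frac{(2+p_1p_2+2p_1)(2+p_1p_2+2p_2)}{4(1+p_1)(1+p_2)},$$
and we recover the Kaiser--Peschel formula~\eqref{kp}.

For the isotropic triangular lattice, $N=3$ and $t_1=t_2=K/3$. We obtain
$m=s_1^3\,\rho$, where $\rho=\sn(K/3)=\tanh2J$. The trisection relation
$k^2\rho^3(2-\rho)=2\rho-1$ gives $s_1^2=(2\rho-1)/\rho^2$. Hence
$$m=\frac{(2\tanh 2J-1)^{3/2}}{\tanh^22J}=1-2e^{-4J}-4e^{-8J}-\cdots .$$
These first terms agree with a direct count of the clusters of minus spins that
contain the apex.

\subsection{Proof of Theorem~\ref{exponent}}

Let $g(z)$ be the integrand in the definition of $\mathcal A$. It is even and
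analytic at $0$. At infinity it differs from $-1/(\Theta z^2)$ by an
exponentially small term. So $g$ and $g'$ are integrable on $[0,\infty)$,
locally uniformly in the angles. Since $\odd n^{-2}=\pi^2/8$,
Equation~\eqref{main} reads
$$\log m=-\frac{\pi^2}{4\Theta\varepsilon}-2\varepsilon\odd g(n\varepsilon).$$
As $k\to0$, we have $\varepsilon\to0$. The last term is a Riemann sum, equal to
$\log\mathcal A+O(\varepsilon)$. The first term is $\frac\pi{2\Theta}\log q$,
where $q=e^{-\pi K'/K}\sim k^2/16$. This proves the first assertion.

For the triangular wedge, $k\to0$ as $T\to T_c$, by~\eqref{modulus}. Moreover,
$$\frac{\pi F(\varphi,k)}{2K}=\varphi-\frac{k^2}8\sin2\varphi+O(k^4).$$
Hence~\eqref{modulus} gives
$$\frac{k^2}8\sum_j\sin2\varphi_j\ \sim\ \sum_j\varphi_j-\frac\pi2 .$$
Each $\varphi_j$ has a negative derivative in $T$. So $k^2$ is asymptotic to a
positive multiple of $T_c-T$. The angles $\theta_j$ differ by $O(k^2)$ from the
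critical values of the $\varphi_j$. Thus $\Theta=\Theta_c+O(k^2)$, with
$\cos\Theta_c=\sin\varphi_3=\tanh2J_3$ at $T=T_c$. Since $k^2\log k\to0$, we
have $k^{\pi/\Theta}\sim k^{\pi/\Theta_c}$, and the result follows.\qed

\section{\bf Further comments and open questions}

\subsection{The range of exponents}
The table shows the exponents of $m$, as a function of $k^2$, that
Theorem~\ref{exponent} provides.

\medskip
\begin{center}
\begin{tabular}{l|c|c}
Wedge & Effective angle & Exponent\\ \hline
Square lattice quadrant & $\pi/2$ & $1$\\
Isotropic triangular wedge & $\pi/3$ & $3/2$\\
Anisotropic triangular wedge & any value in $(0,\pi/2)$
 & any value in $(1,\infty)$\\
Mitred quadrant & any value in $(0,\pi)$ & any value in $(1/2,\infty)$
\end{tabular}
\end{center}
\medskip

\noindent Formula~\eqref{main} involves only $k$, $\theta_1$ and $\theta_2$.
The arrangement of the faces inside the wedge plays no role, as one expects
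from the invariance of the couplings~\eqref{couplings} under star--triangle
moves.

\subsection{Other corners}
The terms in $m$ cancel in the proof of Lemma~\ref{equation} because the apex
has degree two. At the $120^\circ$ corner of the triangular lattice the apex
has degree three. The same computation then leaves an explicit multiple of $m$
on the right-hand side of~\eqref{fe}. We have not solved this inhomogeneous
equation in closed form, and we do not prove~\eqref{law} in that case. Reflex
corners, with $\Theta>\pi$, are not covered either.

\subsection{Corner free energies}
A corner also contributes a constant term to the logarithm of the partition
function. For the triangular lattice, closed forms for this term have been
conjectured from series expansions by Vernier and Jacobsen~\cite{vj} and by
Baxter~\cite{baxter20}. Equation~\eqref{fe2} constrains the boundary
correlations of the wedge and may be a starting point for a proof. One would
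still have to sum the energies of all edges, which we have not attempted.

\end{document}
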